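\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\hbK}{\widehat{\mathbf{K}}}
\newcommand{\bD}{\mathbf{D}}
\newcommand{\bS}{\mathbf{S}}
\newcommand{\bs}{\bar{\mathbf{s}}}
\newcommand{\IDR}{\mathbf{IDR}}
\newcommand{\Mf}{\mathbf{Mf}}
\newcommand{\Sm}{\mathbf{Sm}}
\newcommand{\Sch}{\mathbf{Sch}}
\newcommand{\Reg}{\mathbf{Reg}}
\newcommand{\CAlg}{\mathbf{CAlg}}
\newcommand{\Vect}{i\mathtt{Vect}}
\newcommand{\reg}{\mathtt{r}^{\mathrm{tame}}}
\newcommand{\hcycl}{\widehat{\mathtt{cycl}}}
\newcommand{\AH}{\mathcal{AH}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
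\newcommand{\cW}{\mathcal{W}}
\newcommand{\hW}{\widehat{\mathcal{W}}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\oX}{\overline{X}}
\newcommand{\tame}{\mathrm{tame}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\divi}{div}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator*{\colim}{colim}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{ddd}[equation]{Definition}
\newtheorem{kor}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\title{Multiplicative Chern--Weil theory\\ for the Beilinson regulator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

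\begin{abstract}
We construct Beilinson's regulator to absolute Hodge cohomology from characteristic forms, as a map of sheaves of commutative ring spectra, for all separated schemes of finite type over $\Z$ or $\C$. This gives a multiplicative cycle map to differential algebraic $K$-theory which applies to every bundle. Bunke and Tamme obtained these results for regular schemes and analytic Deligne cohomology. The main step is an extension theorem for smooth families of parabolic structures at infinity. We also determine the homotopy groups of the space of all multiplicative regulators.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a separated scheme of finite type over the integers. Beilinson's regulator \cite{Be} is a ring homomorphism
\[
K_*(X)\to \prod_{p\ge 0}H^{2p-*}_{\AH}(X,\R(p))
\]
from algebraic $K$-theory to absolute Hodge cohomology. Bunke and Tamme \cite{BT1,BT2} study it by means of bundles on $M\times X$, where $M$ is a smooth manifold. Such a bundle is algebraic along $X$ and flat along $M$, and it has a class in the cohomology group $\bK(X)^0(M)$. After choosing a metric and a connection, one would like Chern--Weil forms to represent the regulator of this class, compatibly with sums and tensor products.

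The main theorem of \cite[Section 2.4]{BT2} achieves this for regular $X$ with a weaker target. It constructs from characteristic forms a map of sheaves of commutative ring spectra $\bK\to H(\IDR)$, where $\IDR$ is an algebra of forms on $[0,1]\times M\times X(\C)$ computing analytic Deligne cohomology. If $X(\C)$ is not compact, the map from absolute Hodge cohomology to this theory is in general neither injective nor surjective. To reach absolute Hodge cohomology one has to control the geometries at infinity. The good geometries of \cite{BT1} do this, but they were only known to exist locally on $M$. The way around this in \cite{BT1} is not multiplicative, and \cite[Section 2.4]{BT2} leaves the multiplicative problem open.

Bunke, Nikolaus and Tamme \cite{BNT} later proved that, for smooth complex varieties, the regulator to absolute Hodge cohomology does refine to a map of commutative ring spectra. They also prove a uniqueness statement for maps of motivic spectra. Their map comes from the motivic Snaith theorem and not from characteristic forms. As far as we know, neither a multiplicative Chern--Weil description of it nor a multiplicative cycle map for arbitrary bundles has been available.

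In the present paper we solve the geometric problem, with no properness or regularity assumption and with the weight filtration included. We define a class of \emph{tame} geometries and a subalgebra $\IDR^{\tame}\subseteq\IDR$ by growth conditions at infinity, and we prove the following.
\begin{enumerate}
\item The algebra $\IDR^{\tame}$ computes absolute Hodge cohomology (Proposition \ref{prop:complex}).
\item Every bundle on every $M\times X$ has a tame geometry, and its tame geometries form a contractible space (Propositions \ref{prop:soft} and \ref{prop:forget}). Tameness is preserved by pull-backs, sums and tensor products.
\item The characteristic forms of tame geometries lie in $\IDR^{\tame}$ and induce a map of sheaves of commutative ring spectra
\[
\reg\colon \bK\to H(\IDR^{\tame}).
\]
It lifts the map of \cite{BT2} and induces Beilinson's regulator (Theorem \ref{thm:main}).
\end{enumerate}
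If $X(\C)$ is singular, one uses geometries and forms on all smooth schemes mapping to it. Contractibility is necessary for the method of \cite{BT2}, and it fails for good geometries. In fact these need not exist globally on $M$ (Example \ref{ex:good}), which answers a question from the introduction of \cite{BT1}.

The difficulty lies in (2). A tame metric grows like $|z|^{a(m)}$ along the boundary, with real exponents depending on $m\in M$. Thus it is adapted, in the manner of Simpson \cite{Si}, to a family of locally abelian parabolic bundles \cite{IS}. For a curve, the possible growth types form a product of the buildings of Goldman and Iwahori \cite{GI}, and one can interpolate along geodesics. In higher dimension two growth types need not have common diagonalizing frames. One has to blow up the boundary, and a single blow-up has to serve a whole compact family. In Section \ref{sec:par} we show that this can be arranged.

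In Section \ref{sec:unique} we classify all maps of sheaves of commutative ring spectra $\bK\to H(\IDR^{\tame})$. They are not assumed to come from maps of motivic spectra. Up to homotopy such a map is determined by one real number, which can be read off from $K_0(\mathbb P^1)$ (Theorem \ref{thm:unique}). In particular, $\reg$ agrees with the map of \cite{BNT} on smooth complex varieties. Finally, Section \ref{sec:diff} contains the multiplicative cycle map.

\section{The multiplicative absolute Hodge complex}

\subsection{The sites}

We use the $\infty$-categorical conventions of \cite{BT2}. The site of smooth manifolds with corners is $\Mf$, and $I:=[0,1]$. We write $\Sch_R$ for the Zariski site of separated schemes of finite type over $R$, and $\Sm_R$ and $\Reg_R$ for the smooth and the regular ones. Throughout, $\bS$ denotes one of
\[
\Reg_\Z,\qquad \Sm_\C,\qquad \Sch_\Z,\qquad \Sch_\C .
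\]
Each of these maps to $\Sch_\R$, by base change from $\Z$ or by regarding a $\C$-scheme as an $\R$-scheme. The first two land in $\Sm_\R$. We define forms and geometries over $\R$ and pull the definitions back to $\bS$. For a complex variety this replaces its manifold of points by two conjugate copies, and $\Gal(\C/\R)$-invariant objects on these are the usual objects on one copy.

A \emph{bundle} on $M\times X$ is a locally free $\mathrm{pr}_X^{-1}\cO_X$-module of finite rank. Since $X$ is quasi-compact, a bundle is pulled back from $X$ locally on $M$, and hence over every contractible open subset of $M$. The groupoid $\Vect(M\times X)$ of bundles is therefore homotopy invariant in $M$. It is a Rig-category under $\oplus$ and $\otimes$. We let $K$ be the functor which takes the nerve of a Rig-category and completes it to a commutative ring spectrum \cite{GGN}. As in \cite[Section 2.4]{BT2}, $\bK$ is the sheafification of $K(\Vect)$. It is homotopy invariant, and $\pi_n\bK(*\times X)=K_n(X)$ for $n\ge0$. For singular $X$ these are the $K$-groups of perfect complexes.

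For a presheaf $F$ we put
\[
\bs F(M\times X):=\colim_{\Delta^{op}}F(\Delta^\bullet\times M\times X).
\]
The natural map $F\to\bs F$ is an equivalence if $F$ is homotopy invariant. The Eilenberg--MacLane functor is denoted by $H$.

\subsection{Tame forms}

The logarithmic forms of Burgos \cite{Bu} are too rigid for our purpose, because we shall meet functions such as $|z|^{a(m)}$, where $a\ge 0$ has zeros. We use instead a growth condition in the Poincar\'e metric, of the kind studied in \cite{Mu,Zu,BKK}.

Let $X\in\Sm_\R$, and let $\oX$ be a good compactification, i.e.\ a smooth proper one whose boundary $D$ has simple normal crossings. A \emph{chart} is the product of a coordinate patch of $M$ with a polydisc $\{|z_i|<e^{-1}\}$ in $\oX(\C)$ in which $D=\{z_1\cdots z_l=0\}$. For $i\le l$ we put
\[
\zeta_i=r_i+\sqrt{-1}\,\theta_i:=-\log z_i,\qquad r:=1+r_1+\dots+r_l .
\]
The \emph{Poincar\'e coframe} consists of the $d\zeta_i/r_i$ for $i\le l$, the $dz_j$ for $j>l$, and their conjugates. On a chart we allow multivalued functions and forms, i.e.\ we use $\zeta_i$ as a coordinate.

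\begin{ddd}
For an integer $k\ge0$, a smooth function $f$ on the complement of the boundary in a chart belongs to $S_k$ if
\begin{equation}\label{eq:symbol}
\partial_m^\alpha\partial_\zeta^\beta\partial_z^\gamma f=O\Big(r^{k+|\alpha|+\varepsilon}\prod_{i\le l}r_i^{-\beta_i}\Big)
\end{equation}
for all $\alpha,\beta,\gamma$ and all $\varepsilon>0$, uniformly for $(m,z)$ in a compact subset of the chart and bounded $\theta$. Here $\partial_\zeta^\beta$ is any product containing $\beta_i$ derivatives in $r_i,\theta_i$ for each $i$, and $\partial_z^\gamma$ is any product of derivatives in $z_j,\bar z_j$ with $j>l$. For $k<0$ we put $S_k:=0$.

A form belongs to $\cW_k$ if, for every $j$, the coefficients of its part of degree $j$ along $M$, with respect to the $dm_a$ and the Poincar\'e coframe, lie in $S_{k+j}$.
\end{ddd}

The filtration $\cW$ is multiplicative. It is preserved by $d$, by conjugation, and by the decomposition into types along $X$. Smooth forms on $M\times\oX(\C)$ lie in $\cW_0$, since $\partial_{\zeta_i}=-z_i\partial_{z_i}$. Moreover $\zeta_i,d\zeta_i\in\cW_1$ and $dm_a\in\cW_{-1}$.

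\begin{lem}\label{lem:pullback}
Let $M'\to M$ be smooth, and let $f\colon\oX'\to\oX$ be a morphism of good compactifications with $f(X')\subseteq X$. Then pull-back preserves $\cW_k$. Moreover, $\cW_k$ does not depend on the chart.
\end{lem}
\begin{proof}
Locally $f^*\zeta_i=\sum_j n_{ij}\zeta'_j+u_i$, with $n_{ij}\in\nat$ and $u_i$ holomorphic on $\oX'(\C)$. Hence $n_{ij}r'_j=O(f^*r_i)$ and $f^*r=O(r')$. At a point $x$ consider the rescaled coordinates
\[
w_i=(\zeta_i-\zeta_i(x))/r_i(x)\quad(i\le l),\qquad w_j=z_j-z_j(x)\quad (j>l).
\]
Condition \eqref{eq:symbol} says that every Taylor coefficient in $w$ of the $\alpha$th derivative along $M$ is $O(r(x)^{k+|\alpha|+\varepsilon})$. Since $d\zeta_i/r_i=dw_i/(1+\operatorname{Re}w_i)$, forms can be tested in the same way in the basis $dw,d\bar w$. The functions $z'_j=z'_j(x')\exp(-r'_j(x')w'_j)$ have bounded Taylor coefficients. Hence so does $f$, written in the rescaled coordinates at $x'$ and $f(x')$. The chain rule gives the first assertion, and the second is the case of the identity map.
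\end{proof}

We let $T(M\times X)$ be the algebra of those single-valued smooth complex forms on $M\times X(\C)$ which, locally on $M$, lie in some $\cW_k$ for some good compactification. It is functorial in $M$ and $X$. It has a real structure $T_\R$, the filtration $\cW$, and the Hodge filtration $\cF$ by holomorphic degree along $X$.

Burgos' sheaf of logarithmic forms on $\oX(\C)$ is generated over the smooth forms by $\log|z_i|$, $dz_i/z_i$ and $d\bar z_i/\bar z_i$, each of weight one. The inclusion of $\Omega^*_{\oX}(\log D)$ into it is a bifiltered quasi-isomorphism \cite[Theorem 2.1]{Bu}. We let $A_{\log}(X)$ be the colimit over $\oX$ of its global sections. It is a bifiltered subalgebra of $T(*\times X)$.

\begin{lem}\label{lem:dolbeault}
For all $k$ and $p$ the inclusion $\cW_k\cF^pA_{\log}(X)\to\cW_k\cF^pT(*\times X)$ is a quasi-isomorphism.
\end{lem}
\begin{proof}
Both sides are colimits of global sections of fine sheaves. By Burgos' theorem it suffices to show, for $k\ge0$, that the forms of type $(p,*)$ in $\cW_k$ give a $\bar\partial$-resolution of $\cW_k\Omega^p_{\oX}(\log D)$.

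We work with germs at the origin of a chart and write a form as $\sum d\zeta_J\wedge dz_L\wedge\eta_{J,L}$, where $J\subseteq\{1,\dots,l\}$ and $L$ consists of indices $>l$. Fix $J$ and $L$. The $(0,*)$-forms $\eta_{J,L}$ make up a complex $C$. It is defined by \eqref{eq:symbol} with the bound divided by $\prod_{j\in J}r_j$. Averaging over the angles gives a decomposition
\[
C=\bigoplus_{P\subseteq\{1,\dots,l\}}C_P,
\]
where the coefficients in $C_P$ have mean zero in $\theta_i$ for $i\in P$ and do not depend on $\theta_i$ for $i\notin P$. A function of mean zero is bounded by a multiple of the supremum of any of its $\theta_i$-derivatives. So the coefficients in $C_P$ and their derivatives decrease rapidly in $r_i$ for $i\in P$.

Consider a small closed polydisc on which $r_i\ge R$ for $i\le l$, and put $s_i:=\log(r_i/R)\in[0,\infty)$ for $i\notin P$. If we write $ds_i$ for $d\bar\zeta_i/2r_i$, the part of $\bar\partial$ in these variables becomes the de Rham differential $d_s$. The growth condition in $s$ says that all derivatives are $O(e^{\psi_\varepsilon(s)})$ for all $\varepsilon>0$, where
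\[
\psi_\varepsilon(s):=(k+\varepsilon)\max_{i\notin P}s_i-\sum_{j\in J\setminus P}s_j .
\]
The two homotopies below anticommute with the rest of $\bar\partial$.

Suppose that $|J\setminus P|>k$. Let $\tau_u$ be the flow of $\xi:=\sum_{j\in J\setminus P}\partial_{s_j}$. Then $\psi_\varepsilon(\tau_us)\le\psi_\varepsilon(s)-(1-\varepsilon)u$. Hence $-\int_0^\infty\iota_\xi\tau_u^*\,du$ preserves the estimates and contracts $C_P$.

Suppose that $|J\setminus P|\le k$. Then $\psi_\varepsilon$ is non-negative and homogeneous of degree one, so it increases along rays. The radial homotopy of the Poincar\'e lemma in $s$ therefore costs at most a factor $1+|s|$, which is absorbed by $\varepsilon$. Thus $C_P$ is quasi-isomorphic to its subcomplex of forms involving neither $s$ nor $ds$.

This subcomplex is exact in positive degrees, by the usual induction on the variables in the Dolbeault lemma. For $z_j$ with $j>l$ one uses a cut-off and the Cauchy kernel. For $\zeta_i$ with $i\in P$, a cut-off in $r_i$ produces a Schwartz function on $\R\times S^1$ without zeroth Fourier mode. On such functions $\partial/\partial\bar\zeta_i$ is inverted by the Fourier multiplier $2/(\sqrt{-1}\,y-n)$, where $y\in\R$ and $n\in\Z\setminus\{0\}$. Both operators preserve the estimates and commute with derivatives in the other variables. In degree zero the cohomology consists of the convergent power series in the $z_i$ with $i\in P$ or $i>l$ which are divisible by $\prod_{i\in P}z_i$.

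We now sum over $P$. The complex $C$ is a resolution of the space of convergent power series $f$ in which every monomial involves at least $|J|-k$ of the variables $z_j$, $j\in J$. This is the condition for $f\,d\zeta_J\wedge dz_L$ to lie in $\cW_k\Omega^p_{\oX}(\log D)$.
\end{proof}

\subsection{The complex}

The d\'ecalage of $\cW$ is the multiplicative filtration
\[
\hW_wT^n:=\{\omega\in\cW_{w-n}T^n\mid d\omega\in\cW_{w-n-1}T^{n+1}\}.
\]

\begin{ddd}
For $X\in\Sm_\R$ we let $\IDR^{\tame}(p)(M\times X)$ be the complex of $\Gal(\C/\R)$-invariant forms $\omega\in\hW_{2p}T(I\times M\times X)[2p]$ with
\[
\omega_{|\{0\}\times M\times X}\in(2\pi\sqrt{-1})^pT_\R,\qquad \omega_{|\{1\}\times M\times X}\in\cF^pT .
\]
We put $\IDR^{\tame}:=\prod_{p\ge0}\IDR^{\tame}(p)$.
\end{ddd}

If one allows all smooth forms in place of $\hW_{2p}T$, one obtains the algebra $\IDR$ of \cite[Section 2.2]{BT2}. So $\IDR^{\tame}$ is a presheaf of commutative differential graded subalgebras of $\IDR$.

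\begin{prop}\label{prop:complex}
Up to quasi-isomorphism, $\IDR^{\tame}$ is homotopy invariant and satisfies descent. We have
\[
H^{-n}(\IDR^{\tame}(p)(*\times X))\cong H_{\AH}^{2p-n}(X,\R(p)).
\]
\end{prop}
\begin{proof}
Integration over an interval factor of the manifold maps $\cW_kT^n$ to $\cW_{k+1}T^{n-1}$. Here we use that the interval is compact, so that locally on the other factor one compactification suffices. By Stokes' theorem the integral preserves $\hW_w$, and it preserves $\cF$ and the real structure. Hence $\hW_w\cF^pT$ and $\hW_wT_\R$ are homotopy invariant.

Restriction to the two ends of $I$ is a surjection $\hW_wT(I\times M\times X)\to\hW_wT(M\times X)^{\oplus2}$. Consequently $\IDR^{\tame}(p)$ is a homotopy pull-back, naturally quasi-isomorphic to
\[
\Cone\big((2\pi\sqrt{-1})^p\hW_{2p}T_\R\oplus\hW_{2p}\cF^pT\to\hW_{2p}T\big)^{\Gal(\C/\R)}[2p-1].
\]
Let $M=*$. D\'ecalage preserves filtered quasi-isomorphisms \cite[1.3.4]{De}, so by Lemma \ref{lem:dolbeault} we may replace $T$ by $A_{\log}$. For the real forms this can be checked after complexification. The result is the standard complex for absolute Hodge cohomology \cite[\S1]{BW}, which satisfies Zariski descent \cite[Section 3]{BT1}.

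Since $dm_a\in\cW_{-1}$, the terms of $\IDR^{\tame}$ are sheaves of $C^\infty$-modules on $M$. This gives descent in $M$ \cite[Lemma 7.12]{BNV}. By homotopy invariance the value on $M\times X$ is then the cotensor of the value on $*\times X$ with $M$. Zariski descent follows for every $M$.
\end{proof}

For $\bS=\Reg_\Z$ or $\Sm_\C$ we put $\bD:=\IDR^{\tame}$. For $\bS=\Sch_\Z$ or $\Sch_\C$ we let $\bD$ be the right Kan extension of $\IDR^{\tame}$ from $\Sm_\R$ to $\Sch_\R$. As a model for its value on $M\times X$ we take the Thom--Whitney totalization \cite{Na} of the cosimplicial algebra
\[
[n]\mapsto\prod_{X_0\to\dots\to X_n\to X,\ X_i\in\Sm_\R}\IDR^{\tame}(M\times X_0).
\]
This is a commutative differential graded algebra. The compatible families of forms on all smooth $X'\to X$ form a subalgebra of it.

Absolute Hodge cohomology of smooth schemes inherits descent for Nisnevich squares and smooth blow-ups from Betti cohomology. Its right Kan extension is therefore its extension to a cdh-sheaf and is computed by hyperresolutions \cite{GN,Vo}. So on all four sites $\bD$ is a homotopy invariant sheaf which computes absolute Hodge cohomology.

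\section{Parabolic structures}\label{sec:par}

In this section $X\in\Sch_\R$ is arbitrary. Treating components separately, we assume that bundles have constant rank $n$.

\subsection{Basic definitions}

A \emph{compactification} of $X$ is a proper $\R$-scheme $\oX$ containing $X$ as the complement of an effective Cartier divisor. Compactifications exist, and any finitely many are dominated by a single one. When we pass to a dominating compactification, we tacitly replace open subsets by their preimages.

An \emph{arc} is an $\R$-morphism $v\colon\Spec\C((\varpi))\to X$. It extends to $\Spec\C[[\varpi]]\to\oX$, and the image of the closed point is its \emph{centre}. Every closed point of $\oX$ is the centre of an arc. We say that $v$ is \emph{in} an open subset $Y\subseteq\oX$ if its centre lies in $Y$.

A Cartier divisor $A$ on $\oX$ which is trivial on $X$ defines a function $v\mapsto\ord_vA$ on the set of arcs. We let $G$ be the $\Q$-vector space spanned by these functions, for all $\oX$. We view $G_\R:=G\otimes\R$ as a space of functions as well.

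\begin{lem}\label{lem:blowup}
\begin{enumerate}
\item Let $Y\subseteq\oX$ be open, and let $f_1,\dots,f_N\in\cO(Y\cap X)$ have no common zero. Then there are $c\in G$ and, on a dominating compactification, an open covering of $Y$ with the following property. On each member $Y'$, some $f_i$ is invertible on $Y'\cap X$ and satisfies $\ord_vf_i=c(v)\le\ord_vf_j$ for all $j$ and all $v$ in $Y'$.
\item The space $G$ is closed under pointwise minima. For $a\in G$, some positive multiples of $a^\pm:=\max(\pm a,0)$ are given by effective Cartier divisors.
\end{enumerate}
\end{lem}
\begin{proof}
Consider the fractional ideal generated by the $f_i$ on $Y$ and by $1$ on $X$. Extend it to a coherent fractional ideal on $\oX$ and blow it up. It becomes invertible, and over $Y$ it is locally generated by one of the $f_i$. This proves (1). For (2), blow up $\cO(-A)+\cO(-B)$. It becomes $\cO(-C)$, where $A-C$ and $B-C$ are effective and disjoint.
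\end{proof}

Let $V$ be a vector bundle on $X$. A \emph{frame} $(Y,e)$ consists of an open subset $Y$ of a compactification and a basis $e_1,\dots,e_n$ of $V_{|Y\cap X}$. An \emph{atlas} is a finite set of frames whose domains cover a compactification.

Consider a family of functions $\nu_{m,v}\colon v^*V\to\R\cup\{\infty\}$, indexed by the arcs $v$ and the points $m$ of a manifold $U$. The frame $(Y,e)$ is \emph{adapted} to $\nu$ if there are smooth maps $a_1,\dots,a_n$ from $U$ to a finite-dimensional subspace of $G_\R$ such that
\begin{equation}\label{eq:adapted}
\nu_{m,v}\Big(\sum_jf_je_j\Big)=\min_j\big(\ord f_j+a_j(m)(v)\big)
\end{equation}
for all $m\in U$, all $v$ in $Y$ and all $f_j\in\C((\varpi))$. We call the $a_j$ \emph{exponents}.

\begin{ddd}
A parabolic structure on a bundle $V$ over $M\times X$ is a family of functions $\nu_{m,v}$ on the spaces $v^*(V_{|\{m\}\times X})$ which, locally on $M$, admits an atlas of adapted frames. If $M=*$, we call a frame rationally adapted if it is adapted with exponents in $G$, and we call $\nu$ rational if it has an atlas of such frames.
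\end{ddd}

Let $e$ and $e'$ be frames with $e'_k=\sum_jg_{jk}e_j$. With exponents $a$ and $a'$ they define the same function \eqref{eq:adapted} at $v$ if and only if
\begin{equation}\label{eq:ineq}
\ord_vg_{jk}+a_j(v)-a'_k(v)\ge0\quad\text{for all }j,k,
\end{equation}
and the same holds with the two frames exchanged. Parabolic structures can thus be pulled back in $M$ and $X$, added, and tensored; on a tensor product the exponents add.

The conditions \eqref{eq:ineq} are convex in the exponents. Suppose that $\nu$ and $\nu'$ have, locally on $M$, a \emph{common} adapted atlas, and let $\chi\colon M\to[0,1]$ be smooth. Then the convex combinations of their exponents with weights $1-\chi$ and $\chi$ define a parabolic structure. It is independent of the common atlas. We call it the \emph{interpolation} of $\nu$ and $\nu'$.

\begin{lem}\label{lem:rational}
Every vector bundle on $X$ has a rational parabolic structure. An atlas which is adapted to some parabolic structure on it is rationally adapted to some, possibly different, parabolic structure.
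\end{lem}
\begin{proof}
Extend the bundle to a coherent sheaf on $\oX$, and take the closure of $X$ in the Grassmannian of its rank $n$ quotients. On this compactification the bundle has a locally free extension. Its local bases, with exponents zero, define a rational parabolic structure.

For the second assertion choose $\oX$ such that the atlas lives on $\oX$ and its exponents lie in $G_0\otimes\R$, where $G_0\subseteq G$ is spanned by finitely many Cartier divisors on $\oX$. Consider the set of all systems of exponents in $G_0\otimes\R$ which satisfy \eqref{eq:ineq} on all overlaps. Let $\widetilde X\to\oX$ be a resolution of the irreducible components of $\oX$. Every arc lifts to $\widetilde X$ after adjoining a root of $\varpi$. Hence \eqref{eq:ineq} holds for all $v$ in an overlap if and only if $\divi(g_{jk})+a_j-a'_k$ is effective on its preimage in $\widetilde X$, on those components where $g_{jk}\neq0$. These are finitely many linear inequalities with rational coefficients. So the set is a non-empty rational polyhedron, and it has a rational point.
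\end{proof}

\subsection{A polyhedral lemma}

Here we only use that $G$ is a $\Q$-vector space of functions which is closed under minima. An \emph{affine function} on $G^q$ is a map $\ell(\varphi)=c+\sum n_i\varphi_i$ with $c\in G$ and $n_i\in\Q$.

\begin{ddd}
Let $\cL$ be a finite set of affine functions on $G^q$. The simplicial complex $\cK(\cL)$ has vertex set $G^q$. A non-empty finite subset $\kappa$ is a simplex if, for every $\ell\in\cL$ and every arc $v$, the numbers $\ell(\varphi)(v)$ with $\varphi\in\kappa$ are all $\ge0$ or all $\le0$.
\end{ddd}

If $\cL\subseteq\cL'$, then $\cK(\cL')\subseteq\cK(\cL)$. The next proof follows the pattern of Fourier--Motzkin elimination.

\begin{lem}\label{lem:contract}
Every finite $\cL$ is contained in a finite $\cL'$ for which $\cK(\cL')$ is contractible.
\end{lem}
\begin{proof}
We use induction on $q$. For $q=0$ the complex is a point. For $q>0$ write points as $(\varphi,\psi)\in G^{q-1}\times G$. After rescaling, the functions in $\cL$ which involve $\psi$ are $\psi-u_1(\varphi),\dots,\psi-u_N(\varphi)$. Enlarging $\cL$, we may assume $N\ge1$. By induction there is a finite set $\cL''$ of affine functions on $G^{q-1}$, with $\cK(\cL'')$ contractible, which contains the other functions of $\cL$ and all $u_j-u_k$. We put $\cL':=\cL\cup\cL''$.

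Let $u_{(1)}(\varphi)\le\dots\le u_{(N)}(\varphi)$ be the pointwise increasing rearrangement of the $u_j(\varphi)$. These functions are built from minima and maxima, so they lie in $G$. Define self-maps of $G^q$ by $\rho_{N+1}:=\mathrm{id}$ and
\[
\rho_j(\varphi,\psi):=(\varphi,\min(\psi,u_{(j)}(\varphi)))\quad(1\le j\le N),\qquad
\rho_0(\varphi,\psi):=(\varphi,u_{(1)}(\varphi)).
\]
We claim that $\rho_j(\kappa)\cup\rho_{j+1}(\kappa)$ is a simplex for every simplex $\kappa$ of $\cK(\cL')$ and $0\le j\le N$.

The functions in $\cL''$ are not affected by these maps. For the others fix $v$ and evaluate everything at $v$. Since the $u_j-u_k$ lie in $\cL'$, we can renumber so that $u_1\le\dots\le u_N$ at all vertices of $\kappa$. Put $u_0:=-\infty$ and $u_{N+1}:=\infty$. There is an $i$ with $u_i\le\psi\le u_{i+1}$ at all vertices of $\kappa$. If $j>i$, then neither $\rho_j$ nor $\rho_{j+1}$ changes the values at $v$. If $j\le i$, then all new values of $\psi$ lie between $u_j$ and $u_{j+1}$. In both cases every $\psi-u_k$ has a constant weak sign, and the claim follows.

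Thus the $\rho_j$ are simplicial, and consecutive ones are contiguous. So the identity is homotopic to $\rho_0$. This map factors through the projection to $\cK(\cL'')$, and the section $\varphi\mapsto(\varphi,u_{(1)}(\varphi))$ is simplicial because every $\psi-u_k$ is $\le0$ on its image.
\end{proof}

For a finite non-empty set $\Lambda$ we let $\Delta^\Lambda$ be the simplex with vertex set $\Lambda$. Its faces are the $\Delta^\sigma$ for $\emptyset\ne\sigma\subseteq\Lambda$.

\begin{kor}\label{kor:carrier}
For $\emptyset\ne\sigma\subseteq\Lambda$ let $Z_\sigma\subseteq G^q$ be the image of an affine retraction $\pi_\sigma$ of $G^q$, and assume that $Z_\tau\subseteq Z_\sigma$ for $\tau\subseteq\sigma$. Then for every finite $\cL$ there is a continuous map $\Delta^\Lambda\to|\cK(\cL)|$ which sends each $\Delta^\sigma$ into the subcomplex spanned by $Z_\sigma$.
\end{kor}
\begin{proof}
We construct such a map on the $k$-skeleton by induction on $k\ge-1$, for all $\cL$ at once. Given $\cL$, choose $\cL'$ with $\cK(\cL')$ contractible which contains $\cL$ and all $\ell\circ\pi_\sigma$ for $\ell\in\cL$. Then $\pi_\sigma\colon\cK(\cL')\to\cK(\cL)$ is simplicial. Take the map on the $(k-1)$-skeleton provided for $\cL'$. Extend it over each $k$-face $\Delta^\sigma$ inside $|\cK(\cL')|$, and compose the extension with $\pi_\sigma$. This composition does not change the map on the boundary of $\Delta^\sigma$.
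\end{proof}

\subsection{Extension of parabolic structures}

We first join finitely many rational structures by a smooth family. The family runs through their tropical convex hull. For lattices over a discrete valuation ring, such hulls and their description by maximal minors are known; see \cite{JSY}.

\begin{prop}\label{prop:fill}
Let $(N_t)_{t\in\Lambda}$ be a finite non-empty family of rational parabolic structures on a vector bundle $V$ over $X$, and let $\fa$ be a finite set of frames. There is a parabolic structure $\mu$ on the pull-back of $V$ to $\Delta^\Lambda\times X$ with the following property for every $\emptyset\neq\sigma\subseteq\Lambda$. A frame in $\fa$ which is rationally adapted to $N_t$ for all $t\in\sigma$ is adapted to $\mu_{|\Delta^\sigma}$.
\end{prop}
\begin{proof}
For $\varphi\in G_\R^\Lambda$ we put
\begin{equation}\label{eq:hull}
\mu^\varphi_v:=\min_{t\in\Lambda}\big(N_{t,v}+\varphi_t(v)\big).
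\end{equation}
We shall take $\mu_y=\mu^{\Phi(y)}$ for a suitable smooth map $\Phi\colon\Delta^\Lambda\to G_\R^\Lambda$.

\emph{Step 1. Frames for $\mu^\varphi$.} Cover a compactification by finitely many open sets $Y$, each of which carries a rationally adapted frame for every $N_t$. Fix $Y$. Let $s_c$, for $c\in\Lambda\times\{1,\dots,n\}$, be the vectors of the dual bases of these frames. Let $b_c\in G$ be the corresponding exponents, and write $t(c)$ for the first component of $c$. For $v$ in $Y$ we have
\begin{equation}\label{eq:min}
\mu^\varphi_v(x)=\min_c\big(\ord s_c(x)+w_c(v)\big),\qquad w_c:=b_c+\varphi_{t(c)} .
\end{equation}
After refining the covering we may assume that, for some integer $d>0$, every $d\,b_c$ agrees on the arcs in $Y$ with the order of a unit $f_c\in\cO(Y\cap X)^\times$.

The \emph{type} of a set $B$ of $n$ indices is the vector $\alpha\in\nat^\Lambda$ with $\alpha_t=\#\{c\in B\mid t(c)=t\}$. Let $\det s_B$ be the determinant of $s_B=(s_c)_{c\in B}$ in a fixed basis, and put
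\[
\delta_B(v):=\ord_v\det s_B+\sum_{c\in B}b_c(v).
\]
The determinants of a given type $\alpha$ have no common zero on $Y\cap X$, because the wedge product $\bigotimes_t\bigwedge^{\alpha_t}V^\vee\to\det V^\vee$ is onto. Apply Lemma \ref{lem:blowup}(1) to the functions $(\det s_B)^d\prod_{c\in B}f_c$ with $B$ of type $\alpha$. We get an element $c_{Y,\alpha}\in G$ such that, locally on $Y$ in a dominating compactification, there is a $B$ of type $\alpha$ for which $s_B$ is a basis and
\[
\delta_B=c_{Y,\alpha}\le\delta_{B'}\quad\text{for all $B'$ of type $\alpha$.}
\]
Define affine functions on $G^\Lambda$ by $\ell_{Y,\alpha}(\varphi):=c_{Y,\alpha}+\sum_t\alpha_t\varphi_t$.

Suppose that $\alpha$ minimizes $\ell_{Y,\alpha}(\varphi)(v)$, and let $B$ be the set just chosen near the centre of $v$. Then $B$ minimizes $\ord_v\det s_B+\sum_{c\in B}w_c(v)$ among all sets of $n$ indices. By Cramer's rule, every $s_{c'}$ is therefore of the form $\sum_{c\in B}\lambda_cs_c$ with $\ord_v\lambda_c+w_{c'}(v)\ge w_c(v)$. So the indices outside $B$ can be dropped from \eqref{eq:min}. In other words, \eqref{eq:adapted} holds at $v$ for the basis dual to $s_B$, with the exponents $w_c$.

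\emph{Step 2. The map $\Phi$.} If a frame in $\fa$ is rationally adapted to $N_t$, we fix exponents $a^t_j\in G$ for it. Let $\cL$ consist of all differences $\ell_{Y,\alpha}-\ell_{Y,\beta}$ and, for each frame in $\fa$, of all differences $(a^t_j+\varphi_t)-(a^{t'}_j+\varphi_{t'})$ which are defined.

Let $E\in G$ be a multiple of the boundary divisor, so large that $E\ge0$ and $N_t\le N_{t'}+E$ for all $t,t'$. It exists because finitely many transition matrices and exponents are involved. Put
\[
Z_\sigma:=\Big\{\varphi\in G^\Lambda\;\Big|\;\varphi_t=0\text{ for }t\notin\sigma,\ \sum_t\varphi_t=-|\Lambda|E\Big\}.
\]
An affine retraction onto $Z_\sigma$ is given by setting the coordinates outside $\sigma$ to zero and adjusting one coordinate in $\sigma$. If $\varphi$ is in the convex hull of $Z_\sigma$, then at every $v$ some $t\in\sigma$ has $\varphi_t(v)\le-E(v)$. For such $\varphi$ the terms with $t\notin\sigma$ can be dropped from \eqref{eq:hull}.

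Let $f\colon\Delta^\Lambda\to|\cK(\cL)|$ be given by Corollary \ref{kor:carrier}. Its image lies in a finite subcomplex. Choose a smooth partition of unity $(\psi_\varphi)$ on $\Delta^\Lambda$, indexed by the vertices of this subcomplex and subordinate to the preimages of their open stars. We put
\[
\Phi(y):=\sum_\varphi\psi_\varphi(y)\,\varphi .
\]
For $y_0\in\Delta^\Lambda$ the set $\kappa$ of those $\varphi$ with $y_0\in\operatorname{supp}\psi_\varphi$ is a simplex of $\cK(\cL)$. For $y$ near $y_0$ the point $\Phi(y)$ lies in the convex hull of $\kappa$. If $y_0\in\Delta^\sigma$, then $\kappa\subseteq Z_\sigma$.

\emph{Step 3. The family $\mu$ is a parabolic structure.} Fix $y_0$ and $\kappa$ as above. By Lemma \ref{lem:blowup}(2) there is a compactification on which positive multiples of all $\ell(\varphi)^\pm$, for $\ell\in\cL$ and $\varphi\in\kappa$, are effective Cartier divisors. For $\varphi,\varphi'\in\kappa$ the supports of $\ell(\varphi)^+$ and $\ell(\varphi')^-$ are disjoint. Indeed, an arc $v$ centred at a common point would satisfy $\ell(\varphi)(v)>0>\ell(\varphi')(v)$.

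So the compactification is covered by open sets $Y'$ on which each $\ell\in\cL$ has one weak sign, for all arcs in $Y'$ and all points of the convex hull of $\kappa$. We may assume that each $Y'$ lies in some $Y$, and that the local choices of Step 1 are valid on it. Then a single $\alpha$ minimizes $\ell_{Y,\alpha}(\Phi(y))(v)$ for all $y$ near $y_0$ and all $v$ in $Y'$. By Step 1, $Y'$ carries a frame adapted to $\mu$ near $y_0$, with the smooth exponents $b_c+\Phi(y)_{t(c)}$.

\emph{Step 4. The faces.} Let a frame in $\fa$ be rationally adapted to $N_t$ for all $t\in\sigma$, and let $y\in\Delta^\sigma$. By Step 2, formula \eqref{eq:adapted} holds for $\mu_y$ in this frame, with the exponents
\[
\min_{t\in\sigma}\big(a^t_j+\Phi(y)_t\big)=\sum_\varphi\psi_\varphi(y)\min_{t\in\sigma}\big(a^t_j+\varphi_t\big).
\]
The equality holds because, by the choice of $\cL$, at each arc the same $t$ attains the minimum for all vertices of a simplex. The right-hand side is a smooth function of $y$ with values in a finite-dimensional subspace of $G_\R$.
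\end{proof}

A sheaf of sets on $M$ is \emph{soft} if every germ of a section along a closed subset extends to a global section. The closed subset may be empty, so a soft sheaf has a global section.

\begin{theorem}\label{thm:soft}
For every bundle $V$ on $M\times X$, the sheaf on $M$ of parabolic structures on $V$ is soft.
\end{theorem}
\begin{proof}
Softness is a local property \cite[II, Th\'eor\`eme 3.4.1]{Go}. We may therefore assume that $V$ is pulled back from $X$, and that $\nu$ is given near a compact subset $C\subseteq M$. If $C$ is empty we use Lemma \ref{lem:rational}.

Otherwise, cover $C$ by finitely many open sets $U_\iota$ over which $\nu$ has an adapted atlas $\fa_\iota$. Next cover $C$ by finitely many open balls $B_t$, $t\in\Lambda$, with centres $m_t\in C$. We take them so small that any collection of them with a common point lies in a single $U_\iota$. The union of those $\fa_\iota$ with $m_t\in U_\iota$ is an atlas adapted to $\nu_{m_t}$. By Lemma \ref{lem:rational} it is rationally adapted to some $N_t$. Let $\mu$ be given by Proposition \ref{prop:fill} for these $N_t$ and for $\fa:=\bigcup_\iota\fa_\iota$.

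Choose a smooth map $y\colon M\to\Delta^\Lambda$ whose components, on a neighbourhood $U$ of $C$, form a partition of unity subordinate to the $B_t$. Let $m\in U$ and $\sigma:=\{t\mid m\in B_t\}$. Then $y$ maps a neighbourhood of $m$ to $\Delta^\sigma$. Some $U_\iota$ contains all $B_t$ with $t\in\sigma$. The atlas $\fa_\iota$ is rationally adapted to $N_t$ for these $t$, so near $m$ it is adapted to $y^*\mu$. It is also adapted to $\nu$.

Thus $\nu$ and $y^*\mu$ can be interpolated on $U$. We do so with a function $\chi$ which is $0$ near $C$ and $1$ outside a compact subset of $U$. The result agrees with $\nu$ near $C$, and it extends by $y^*\mu$ to all of $M$.
\end{proof}

\section{Multiplicative theory}

\subsection{Tame geometries and characteristic forms}

Let $X\in\Sm_\R$. A bundle $V$ on $M\times X$ gives a complex vector bundle on $M\times X(\C)$. It has a flat partial connection $\nabla^I$ along $M$ and a holomorphic structure along $X$. An \emph{extended geometry} in the sense of \cite[Section 2.3]{BT2} is a $\Gal(\C/\R)$-invariant triple $g=(h,\nabla^{II},\widetilde\nabla)$. Here $h$ is a hermitian metric, and $\nabla^{II}$ is a partial connection along $X$ extending $\bar\partial$. The connection $\widetilde\nabla$ lives on $I\times M\times X(\C)$. It restricts to $\nabla:=\nabla^I+\nabla^{II}$ at $1\in I$, and to the unitarization of $\nabla$ at $0\in I$. The linear path between these two connections is the \emph{canonical extension} of $(h,\nabla^{II})$.

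Let $\nu$ be a parabolic structure on $V$. Locally on $M$ we can choose an adapted atlas on a good compactification on which the exponents are $\R$-divisors. In a chart contained in the domain of a frame $e$, let $a_{ji}(m)$ be the multiplicity of $a_j(m)$ along $\{z_i=0\}$. We call
\[
\hat e_j:=\prod_{i\le l}z_i^{-a_{ji}(m)}\cdot e_j
\]
a \emph{normalized frame}. It is multivalued, and holomorphic along $X$.

\begin{ddd}
An extended geometry has type $\nu$ if, in these normalized frames, the matrix of $h$ and its inverse have entries in $S_0$, and the connection matrix of $\widetilde\nabla$ has entries in $\cW_0$. It is tame if it has type $\nu$ for some $\nu$.

For arbitrary $X\in\Sch_\R$, a geometry of type $\nu$ is a compatible family of extended geometries on the pull-backs of $V$ along all morphisms $f\colon X'\to X$ with $X'\in\Sm_\R$, each of type $f^*\nu$. It is again called a tame geometry.
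\end{ddd}

The following lemma shows in particular that the two definitions agree for smooth $X$.

\begin{lem}\label{lem:type}
The condition of having type $\nu$ does not depend on the adapted atlas. It is preserved by pull-backs, direct sums and tensor products. The type of a tame geometry is unique.
\end{lem}
\begin{proof}
Let $X$ be smooth. The transition matrix between two normalized frames has the entries $g_{jk}\prod_iz_i^{a_{ji}(m)-a'_{ki}(m)}$, with $g_{jk}$ as in \eqref{eq:ineq}. We apply \eqref{eq:ineq} to discs transversal to the boundary at general points. It follows that every non-zero entry has the form
\[
u(z)\prod_{i\le l}e^{-c_i(m)\zeta_i},
\]
with $u$ holomorphic on the polydisc and $c_i\ge0$ smooth. Such a function lies in $S_0$. Indeed, $(c\,r_i)^Ne^{-c\,r_i}$ is bounded uniformly in $c\ge0$ for every $N$, and each derivative in $m$ costs at most a factor $O(r)$. The same applies to the inverse matrix. A change of frame in $GL_n(S_0)$ preserves the conditions on the metric and on the connection.

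The pull-back of a normalized frame differs from a normalized frame by nowhere vanishing smooth functions on the chart. So pull-backs are covered by Lemma \ref{lem:pullback}. Sums and tensor products of normalized frames are normalized frames.

Suppose that a geometry has types $\nu$ and $\nu'$. Then the transition matrices between the two kinds of normalized frames are $O(r^\varepsilon)$ in both directions. Hence the divisors $\divi(g_{jk})+a_j-a'_k$ are effective on the overlaps, and likewise with the roles exchanged. By \eqref{eq:ineq} we get $\nu=\nu'$. For singular $X$ uniqueness follows since every arc factors through a smooth locally closed subscheme.
\end{proof}

Since the type is unique, the tame geometries on $V$ form a sheaf on $M$.

\begin{prop}\label{prop:soft}
For every $X\in\Sch_\R$ and every bundle $V$ on $M\times X$, the sheaf of tame geometries on $V$ is soft. In particular, $V$ has a tame geometry.
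\end{prop}
\begin{proof}
We first show that every parabolic structure $\nu$ is the type of a geometry. Over a small open subset of $M$ choose an adapted atlas on a compactification $\oX$. After refining it, the exponents on each domain $Y$ have the form $a_j(m)=\sum_ia_{ji}(m)\ord f_i$, with units $f_i\in\cO(Y\cap X)^\times$ and smooth real functions $a_{ji}$. We declare the sections
\begin{equation}\label{eq:model}
\prod_if_i^{-a_{ji}(m)}\cdot e_j
\end{equation}
to be orthonormal and $\nabla^{II}$-parallel. This is well defined, because a change of branch multiplies them by functions of $m$ of absolute value one. It is $\Gal(\C/\R)$-invariant, because $e_j$ and $f_i$ are defined over $\R$.

We glue these pairs $(h,\nabla^{II})$ with an invariant partition of unity on $\oX(\C)$, and then with a partition of unity on $M$. If $\oX$ is singular, we use functions which are locally restrictions of smooth functions on an affine space. This gives compatible pairs $(h_0,\nabla^{II}_0)$ on all smooth $X'\to X$.

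On a good compactification of $X'$ mapping to $\oX$, the partition of unity is smooth, and \eqref{eq:model} is a normalized frame up to nowhere vanishing smooth factors. In the frame \eqref{eq:model} the matrix of $\nabla^I$ is diagonal, with entries $-\sum_i\log f_i\,da_{ji}\in\cW_0$. So in any normalized frame the matrix $\mathsf h$ of $h_0$ has entries in $S_0$, and the matrix $A$ of $\nabla^I+\nabla_0^{II}$ has entries in $\cW_0$. The determinant of a convex combination of positive matrices is at least the minimum of their determinants. Hence $(\det\mathsf h)^{-1}=O(r^\varepsilon)$, and $\mathsf h^{-1}$ has entries in $S_0$. The adjoint connection has the matrix $\mathsf h^{-1}d\mathsf h-\mathsf h^{-1}A^*\mathsf h$, with entries in $\cW_0$. Thus the canonical extension of $(h_0,\nabla_0^{II})$ has type $\nu$.

Now let $g=(h,\nabla^{II},\widetilde\nabla)$ be a tame geometry over a neighbourhood $U$ of a closed subset $C$. After shrinking $U$, its type extends to a parabolic structure $\nu$ over $M$ by Theorem \ref{thm:soft}. Take $(h_0,\nabla^{II}_0)$ as above for this $\nu$. Choose smooth functions $\chi,\chi'\colon M\to[0,1]$ supported in $U$, with $\chi'=1$ near $C$ and $\chi=1$ near the support of $\chi'$. Put
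\[
(h_1,\nabla_1^{II}):=\chi\cdot(h,\nabla^{II})+(1-\chi)\cdot(h_0,\nabla_0^{II}),
\]
and let $\widetilde\nabla_1$ be its canonical extension. By the estimates above, $(h_1,\nabla^{II}_1,\chi'\widetilde\nabla+(1-\chi')\widetilde\nabla_1)$ has type $\nu$. It agrees with $g$ near $C$.
\end{proof}

For $X\in\bS$ we let $\Vect^{\tame}(M\times X)$ be the groupoid of bundles with tame geometry. By Lemma \ref{lem:type}, the sum and tensor product of extended geometries \cite[Section 2.3]{BT2} make $\Vect^{\tame}$ a presheaf of Rig-categories. The characteristic form of \cite{BT2} is
\[
\widetilde\omega(V,g):=\Big(\big[\Tr\exp(-R^{\widetilde\nabla})\big]_{2p}\Big)_{p\ge0}.
\]
It is additive and multiplicative, and it is a cycle of degree zero in $\IDR$.

\begin{lem}\label{lem:form}
The characteristic form defines a map of presheaves of semirings
\[
\widetilde\omega\colon\pi_0(\Vect^{\tame})\to Z^0(\bD).
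\]
\end{lem}
\begin{proof}
In a normalized frame the connection matrix $A$ of $\widetilde\nabla$ has entries in $\cW_0$, and hence so does $dA+A\wedge A$. The $p$th component of $\widetilde\omega$ is thus a closed $2p$-form in $\cW_0$, so it lies in $\hW_{2p}$. On the singular sites we obtain a compatible family of such forms on all smooth $X'\to X$.
\end{proof}

\subsection{The regulator}

\begin{prop}\label{prop:forget}
The map $\bs\,\mathtt N(\Vect^{\tame})\to\bs\,\mathtt N(\Vect)\simeq\mathtt N(\Vect)$ which forgets the geometry is an equivalence. Here $\mathtt N$ denotes the nerve.
\end{prop}
\begin{proof}
Sifted colimits of semirings are computed on underlying spaces. Since $\Vect$ is homotopy invariant and colimits of spaces are universal, the fibre over a bundle $V$ on $M\times X$ is the realization of a simplicial set $F$. Its $p$-simplices are the tame geometries on the pull-back of $V$ to $\Delta^p\times M\times X$. By Proposition \ref{prop:soft}, $F$ is not empty. By simplicial approximation it remains to show that every map $g\colon L\to F$ from a subcomplex $L\subseteq\Delta^N$ is null-homotopic. Such a map is a compatible family of geometries $g_\sigma$ over the faces $\Delta^\sigma$ of $L$.

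Choose $0<\delta<1/(N+1)$ and a smooth function $\chi$ on $[0,1]$ which vanishes on $[0,\delta]$ and is positive elsewhere. Define $\rho\colon\Delta^N\to\Delta^N$ by
\[
\rho(y)_i:=\chi(y_i)\Big/\sum_j\chi(y_j).
\]
This smooth map sends a neighbourhood of each face into that face. The geometries $\rho^*g_\sigma$ agree on the overlaps of these neighbourhoods. They therefore define a tame geometry over a neighbourhood of $|L|\times M$ in $\Delta^N\times M$. By Proposition \ref{prop:soft} its germ extends to $\Delta^N\times M$. So the map $\rho^*g\colon L\to F$ extends to $\Delta^N$ and is null-homotopic. The linear homotopy from $\rho$ to the identity preserves all faces, and pulling back along it gives a simplicial homotopy from $\rho^*g$ to $g$.
\end{proof}

We can now apply the construction of \cite[Section 2.4]{BT2}. The functor $K$ sends a commutative ring, viewed as a discrete Rig-category, to its Eilenberg--MacLane spectrum. So Lemma \ref{lem:form} gives maps of presheaves of commutative ring spectra
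\[
K(\Vect^{\tame})\xrightarrow{\widetilde\omega}H(Z^0(\bD))\to H(\bD).
\]
Ring completion commutes with colimits. By Proposition \ref{prop:forget}, the map $\bs K(\Vect^{\tame})\to\bs K(\Vect)$ is therefore an equivalence.

\begin{ddd}\label{def:reg}
The regulator $\reg\colon\bK\to H(\bD)$ is the sheafification of
\[
K(\Vect)\xrightarrow{\simeq}\bs K(\Vect)\xleftarrow{\simeq}\bs K(\Vect^{\tame})\to\bs H(\bD)\xleftarrow{\simeq}H(\bD).
\]
\end{ddd}

\begin{theorem}\label{thm:main}
Let $\bS$ be $\Reg_\Z$, $\Sm_\C$, $\Sch_\Z$ or $\Sch_\C$.
\begin{enumerate}
\item The regulator $\reg\colon\bK\to H(\bD)$ is a map of sheaves of commutative ring spectra on $\Mf\times\bS$. On $*\times X$ it induces Beilinson's regulator
\[
K_n(X)\to\prod_{p\ge 0}H^{2p-n}_{\AH}(X,\R(p)),\qquad n\ge0 .
\]
\item Every bundle on every $M\times X$ has a tame geometry, and the following square of presheaves of commutative ring spectra commutes:
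\[
\xymatrix{K(\Vect^{\tame})\ar[r]^-{\widetilde\omega}\ar[d]&H(Z^0(\bD))\ar[d]\\ \bK\ar[r]^-{\reg}&H(\bD).}
\]
\item For $\bS=\Reg_\Z$, the composition of $\reg$ with the map induced by $\bD\subseteq\IDR$ is the regulator of \cite{BT2}.
\end{enumerate}
\end{theorem}
\begin{proof}
All maps in Definition \ref{def:reg} are maps of commutative ring spectra, and $H(\bD)$ is a sheaf. The naturality of $\mathrm{id}\to\bs$ gives the square in (2), and tame geometries exist by Proposition \ref{prop:soft}. The regulator of \cite{BT2} is defined by the same zigzag, with all extended geometries and with $\IDR$. Our zigzag maps to that one, which proves (3).

It remains to identify the map on homotopy groups. Zariski locally, $\Omega^\infty\bK$ is $\Z\times BGL^+$. Beilinson's regulator is the map induced by the universal Chern character classes in $\prod_pH^{2p}_{\AH}(B_\bullet GL_n,\R(p))$; see \cite{Gi,Be} and \cite[Section 4.7]{BT1}. So we have to show that $\reg$ sends the universal bundles to these classes.

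The Betti cohomology of $B_\bullet GL_n$ is even and of Tate type. Hence these groups inject into Betti cohomology, and restriction to the diagonal torus is injective on them. By additivity we may assume $n=1$. The image of the universal line bundle is a power series $f(c)\in\R[[c]]$ in the first Chern class. As $\reg$ is a ring map, $f(0)=1$ and $f(c+c')=f(c)f(c')$. Thus $f(c)=\exp(\lambda c)$ for some $\lambda\in\R$. On $\mathbb P^1$ every extended geometry is tame. Applying (2) to $\cO(1)$ with the Fubini--Study metric and its Chern connection gives $\lambda=1$.
\end{proof}

\subsection{Uniqueness}\label{sec:unique}

We compare $K$-theory with the suspension spectrum of $B\Gm$. This idea goes back to Segal \cite{Se1} and Snaith. Its motivic versions \cite{GS,SO} are the basis of \cite{BNT}, and there is a version for sheaves with a projective bundle formula \cite{AI}. Rationally, the splitting principle suffices and no Bott element has to be inverted.

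In the next proposition all presheaves are on $\bS$. For $\mathsf G=GL_n$ or $\Gm^n$, we write $B\mathsf G$ for the objectwise classifying space and put $E(X\times B\mathsf G):=\lim_\Delta E(X\times\mathsf G^\bullet)$. The squaring map of $\Gm$ is denoted by $[2]$.

\begin{prop}\label{prop:free}
Let $E$ be a Zariski sheaf of commutative $H\Q$-algebras on $\bS$ such that
\[
E(X\times BGL_n)\to E(X\times B\Gm^n)^{h\Sigma_n}
\]
is an equivalence for all $X$ and $n$. Then
\[
\Map_{\CAlg}(\bK,E)\simeq\Map(\Sigma H(\Gm\otimes\Q),E).
\]
The $n$th homotopy group of the right-hand side is the eigenspace of $[2]^*$ on $\pi_nE(B\Gm)$ for the eigenvalue $2$.
\end{prop}
\begin{proof}
Call a map of presheaves of spectra an $E$-equivalence if it induces an equivalence on internal mapping objects into $E$. This class is closed under colimits, shifts and smash products, and it contains the Zariski local equivalences. It is therefore preserved by the free commutative algebra functor. Resolving by free algebras, we see that an $E$-equivalence of commutative algebras induces an equivalence on $\Map_{\CAlg}(-,E)$.

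The multiplicative map $B\Gm\to\mathtt N(\Vect)$ induces a ring map $\Sigma^\infty_+B\Gm\to K(\Vect)$. By the Barratt--Priddy--Quillen theorem, its underlying map of spectra is the group completion of the map of commutative monoids
\[
\coprod_n(B\Gm^n)_{h\Sigma_n}\to\coprod_nBGL_n\to\mathtt N(\Vect).
\]
After applying $\Sigma^\infty_+$, the first arrow is an $E$-equivalence by assumption. The second is a local equivalence. The group completion of a commutative monoid $N$ is $\colim_k\Sigma^{-k}\Sigma^\infty B^kN$, and $B^kN$ is a colimit of finite powers of $N$ \cite{Se2}. So $\Sigma^\infty_+B\Gm\to K(\Vect)$ is an $E$-equivalence. With $R:=H\Q\wedge\Sigma^\infty_+B\Gm$ we obtain
\[
\Map_{\CAlg}(\bK,E)\simeq\Map_{\CAlg}(R,E).
\]

We have $\pi_*R=\bigwedge^*(\Gm\otimes\Q)$ as presheaves of rings, and $[2]$ acts on $\pi_j$ by $2^j$. Let $A$ be the cover $\tau_{\ge1}$ of the fibre of $[2]-2\colon R\to R$. Then $A\simeq\Sigma H(\Gm\otimes\Q)$, and $A\to R$ is an isomorphism on $\pi_1$. It follows that $\Sym_{H\Q}(A)\to R$ is an equivalence, which gives the first assertion. By construction $[2]$ restricts to multiplication by $2$ on $A$, and hence to multiplication by $2^j$ on $\Sym^jA$. This gives the second assertion.
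\end{proof}

For $\lambda\in\R$ let $\psi_\lambda$ be the algebra endomorphism of $\bD$ which multiplies the component of weight $p$ by $\lambda^p$.

\begin{theorem}\label{thm:unique}
Every map of sheaves of commutative ring spectra $\bK\to H(\bD)$ on $\Mf\times\bS$ is homotopic to $\psi_\lambda\circ\reg$ for a unique $\lambda\in\R$. The number $\lambda$ is determined by the image $1+\lambda c_1(\cO(1))$ of the class of $\cO(1)$ on $\mathbb P^1$. For $n\ge1$ and every base point,
\[
\pi_n\Map_{\CAlg}(\bK,H(\bD))\cong
\begin{cases}
\R,&\bS\in\{\Reg_\Z,\Sch_\Z\}\text{ and }n\equiv1\bmod4,\\
\R,&\bS\in\{\Sm_\C,\Sch_\C\}\text{ and $n$ odd},\\
0,&\text{otherwise.}
\end{cases}
\]
\end{theorem}
\begin{proof}
Both sheaves are homotopy invariant, so we may evaluate them at $M=*$ \cite[Section 2]{BNV}. Let $E:=H(\bD)(*\times-)$. The absolute Hodge cohomology of a simplicial scheme is a natural extension of $\mathrm{Hom}$ by $\mathrm{Ext}^1$ groups of mixed Hodge structures, formed from its Betti cohomology \cite{Be}. So the splitting principle in Betti cohomology shows that $E$ satisfies the assumption of Proposition \ref{prop:free}. In the same way,
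\[
\pi_*E(B\Gm)=\pi_*E(\mathrm{pt})[[c]],\qquad[2]^*c=2c,
\]
where $\mathrm{pt}$ is $\Spec\Z$ or $\Spec\C$. The $n$th homotopy group of the mapping space is thus $\pi_nE(\mathrm{pt})\cdot c$.

For $n=0$ this is $\R\cdot c$. By the proof of Proposition \ref{prop:free}, a ring map corresponds to the linear term of its value on the universal line bundle. This term is detected on $\mathbb P^1$, and for $\psi_\lambda\circ\reg$ it is $\lambda c$.

For $n\ge1$ the only contribution to $\pi_nE(\mathrm{pt})$ is $H^1_{\AH}(\mathrm{pt},\R(p))$ with $n=2p-1$. Over $\C$ this group is $\C/(2\pi\sqrt{-1})^p\R$. Over $\Z$ it is the subspace fixed by conjugation, which is non-zero exactly for odd $p$.
\end{proof}

\begin{kor}
On smooth complex varieties, $\reg$ is equivalent to the regulator of \cite[Theorem 1.1]{BNT} as a map of sheaves of commutative ring spectra.
\end{kor}
\begin{proof}
The target in \cite[Section 3]{BNT} is modelled by the algebra which is defined like $\IDR^{\tame}(*\times X)$, with $\Omega(I)\otimes\hW_{2p}A_{\log}(X)$ in place of $\hW_{2p}T(I\times X)$. Here $\Omega(I)$ is the algebra of real smooth forms on $I$. This is a subalgebra of $\IDR^{\tame}(*\times X)$, and the inclusion is a quasi-isomorphism by the proof of Proposition \ref{prop:complex}. Both regulators induce the Chern character on $K_0(\mathbb P^1)$, so Theorem \ref{thm:unique} applies.
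\end{proof}

\section{Multiplicative differential algebraic $K$-theory}\label{sec:diff}

\subsection{Cycle maps}

We insert $\reg$ into the definition of \cite[Section 3.1]{BT2}. Let $\sigma^{\ge k}$ denote the naive truncation, and put $\sigma^{\ge\bullet}\bD:=\bigoplus_kz^k\sigma^{\ge k}\bD\subseteq\bD[z,z^{-1}]$. We define a presheaf of commutative ring spectra on $\Mf\times\bS$ by
\[
\hbK^{(\bullet)}:=\bK[z,z^{-1}]\times_{H(\bD)[z,z^{-1}]}H(\sigma^{\ge\bullet}\bD).
\]
Its summand $\hbK^{(k)}=\bK\times_{H(\bD)}H(\sigma^{\ge k}\bD)$ satisfies descent in the manifold direction. The groups $\hbK^k:=\pi_{-k}\hbK^{(k)}$ form a graded commutative ring. The two projections induce ring homomorphisms with components $I\colon\hbK^k\to\bK^k$ and $R\colon\hbK^k\to Z^k(\bD)$. The fibre sequence $\hbK^{(k)}\to\bK\to H(\bD/\sigma^{\ge k}\bD)$ gives the exact sequence
\[
\bK^{k-1}\xrightarrow{\reg}\bD^{k-1}/\operatorname{im}(d)\to\hbK^k\xrightarrow{I}\bK^k\to0 .
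\]

\begin{kor}
There is a map of presheaves of semirings on $\Mf\times\bS$
\[
\hcycl\colon\pi_0(\Vect^{\tame})\to\hbK^0
\]
such that $I(\hcycl(V,g))$ is the class of $V$ and $R(\hcycl(V,g))=\widetilde\omega(V,g)$. Every bundle $V$ has such a geometric lift. For $\bS=\Reg_\Z$, the inclusion $\bD\subseteq\IDR$ induces a ring homomorphism to the differential algebraic $K$-theory of \cite{BT2} which commutes with the cycle maps.
\end{kor}
\begin{proof}
The square in Theorem \ref{thm:main}(2) and the inclusion $Z^0(\bD)\to\sigma^{\ge0}\bD$ give a map of presheaves of commutative ring spectra $K(\Vect^{\tame})\to\hbK^{(0)}$. On $\pi_0$ it defines $\hcycl$. The remaining assertions follow from parts (2) and (3) of that theorem and the map of zigzags in its proof.
\end{proof}

\subsection{Units}

The simplest non-constant bundle already shows why the exponents must be allowed to vary.

\begin{ex}\label{ex:good}
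Let $X\in\Reg_\Z$ and $u\in\cO(X)^\times$. Let $\mathcal V(u)$ be the line bundle on $S^1\times X$ with holonomy $u$, and let $e$ be its standard basis over the covering $\R\times X$. The geometry used in \cite[Section 4.1]{BT2} makes $u^se$ a section of length one which is parallel along $X$, where $s$ is the coordinate of $\R$. It has the form \eqref{eq:model}, so it is tame. Hence the classes of these geometric bundles, and all their products, lift to $\hbK^0$.

Now let $X=\Gm$, and let $u=z$ be the coordinate. The good geometries of \cite{BT1} are, locally on $M$, restrictions of smooth geometries on a bundle over a good compactification. For a good geometry on $\mathcal V(z)$, the length of $e$ near $z=0$ would be comparable to $|z|^{a(s)}$, with $a\colon\R\to\Z$ locally constant. But the holonomy forces $|a(s+1)-a(s)|=1$. So $\mathcal V(z)$ has no good geometry, and Proposition \ref{prop:forget} is false for good geometries.
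\end{ex}

\end{document}
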